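\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Uc}{U^{\C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\liea}{\lie a}
\newcommand{\lieg}{\lie g}
\newcommand{\liek}{\lie k}
\newcommand{\liep}{\lie p}
\newcommand{\lieq}{\lie q}
\newcommand{\lieu}{\lie u}
\newcommand{\mup}{\mu_{\liep}}
\newcommand{\m}{\mathcal M_{\liep}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\grad}{\operatorname{grad}}

\title{Zariski openness of semistability for real reductive groups}
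\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heinzner and Schwarz constructed quotients and slices on the set of
semistable points of a real reductive group acting on a K\"ahler space.
We show that this set is the complement of a real analytic set whenever
the gradient map is proper. We prove density of the semistable points
and the nonabelian convexity theorem for every compact connected
invariant smooth submanifold of a K\"ahler manifold. For irreducible
invariant sets we prove convexity, and density at interior levels,
with no assumption of compactness or properness.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a compact Lie group whose complexification $\Uc$ acts
holomorphically on a reduced complex space $Z$. Fix a smooth
$U$-invariant K\"ahler structure $\omega$ on $Z$ and an equivariant
moment map $\mu\colon Z\to\lieu^*$. Let $G=K\exp\liep$ be a closed
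subgroup of $\Uc$ compatible with the Cartan decomposition, where
$K=G\cap U$ and $\liep=\lieg\cap i\lieu$. An invariant inner product on
$i\lieu$ turns the $i\liep$-component of $\mu$ into the \emph{gradient
map} $\mup\colon Z\to\liep$. We put $\m:=\mup\inv(0)$ and
\[
Z'(\beta):=\{z\in Z;\ \beta\in\mup(\overline{G\cdot z})\}
\quad(\beta\in\liep),\qquad Z':=Z'(0).
\]
The points of $Z'$ are called \emph{semistable}.

The main theorem of Heinzner and Schwarz \cite[Theorem 1.1]{HS}
provides a quotient $Z'/\!\!/G\simeq\m/K$ and a slice at each point of
$\m$. Its last part assumes that every point of $Z$ is semistable for
$\Uc$, and concludes that $Z'=Z$ and that the Hilbert--Mumford
criterion holds. For compact $Z$ this assumption forces the identity
component of $U$ to act trivially, and without it the theorem says
nothing about the size of $Z'$. Heinzner and St\"otzel \cite{HSt} later
proved that the sets $Z'(\beta)$ are open. Here we drop the assumption
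and determine how much of $Z$ is semistable.

Let $\liea_+$ be a closed Weyl chamber in a maximal abelian subspace
$\liea$ of $\liep$. For $X\subset Z$ put
$\Delta(X):=\mup(X)\cap\liea_+$. We call $X$ \emph{irreducible} if it
is the closure of the image of a connected real analytic manifold under
a real analytic map. Irreducible complex analytic subsets, closed
connected real analytic submanifolds and closures of orbits of
connected groups are examples. We write $\bar Z$ for the conjugate
complex space.

\begin{theorem}\label{main}
Let $X$ be a closed $G$-stable subset of $Z$.
\begin{enumerate}
\item (Theorem~\ref{all levels}) Suppose that $\mup|X$ is proper. Then
$X\cap Z'(\beta)$ is Zariski open in $X$ for every $\beta\in\liep$.
Precisely, for each compact $R\subset X$ there is a closed complex
analytic subset $E$ of $Z\times\bar Z$ such that
\[
R\setminus Z'(\beta)=\{z\in R;\ (z,z)\in E\}.
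\]
If $G$ is a complex subgroup, then $R\setminus Z'(\beta)$ is the
intersection of $R$ with a closed complex analytic subset of $Z$.
\item Suppose that $X$ is irreducible, or that $Z$ is smooth and $X$ is
a compact connected $\mathcal C^\infty$ submanifold.
\begin{enumerate}
\item (Theorem~\ref{convexity}) The set $\Delta(X)$ is convex.
\item (Theorem~\ref{density}) The set $X\cap Z'(\beta)$ is dense in $X$
for every $\beta$ in the relative interior of $\Delta(X)$. If $\mup|X$
is proper, it is dense for every $\beta\in\Delta(X)$.
\end{enumerate}
\item (Theorem~\ref{local}) The following hold for arbitrary $Z$.
\begin{enumerate}
\item If $Y\subset\overline{G\cdot z}$ is closed, is $G$-stable and
meets $Z'$, then there is a one-parameter subgroup $\lambda$ of $G$,
consisting of semisimple elements, such that
$\lim_{t\to-\infty}\lambda(t)\cdot z$ exists and lies in $Y$.
\item Every $K$-orbit in $\m$ has a basis of open neighborhoods which
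are adapted in the sense of \cite{HS}.
\end{enumerate}
\end{enumerate}
\end{theorem}

The hypotheses are needed. Without properness, $Z'(\beta)$ can fail to
be dense at a boundary point $\beta$ of $\Delta(Z)$, and its complement
can fail to be analytic at an interior point. Density also fails for
submanifolds of class $\mathcal C^k$, for every finite $k$. See
Section~\ref{examples}.

In the compact case we obtain the following.

\begin{corollary}\label{compact}
Let $Z$ be a compact connected K\"ahler manifold.
\begin{enumerate}
\item If $\m\neq\emptyset$, then $Z\setminus Z'$ is a nowhere dense real
analytic subset of $Z$. It is real algebraic if $Z$ is projective,
whatever the K\"ahler class.
\item The set $\Delta(X)$ is a convex polytope if $X=Z$, if $X$ is a
compact connected $G$-stable $\mathcal C^\infty$ submanifold, or if $G$
is connected and $X$ is an orbit closure.
\end{enumerate}
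\end{corollary}

Much is known when $G=\Uc$. For compact manifolds, density and
convexity go back to Kirwan \cite{Ki1,Ki2}, and Zariski openness is
well known. Heinzner and Huckleberry \cite{HH} proved convexity for
irreducible complex spaces. Greb \cite{Gr} proved Zariski openness for
algebraic varieties with mild singularities and compact quotient. For
subvarieties stable under a Borel subgroup, convexity is due to
Guillemin and Sjamaar \cite{GS} in the projective case, and to Paradan
and Ressayre \cite{PR} in the product of a representation and a compact
K\"ahler manifold. Our Theorem~\ref{convexity} extends these two
convexity statements to arbitrary $Z$ and real $G$.

For real groups, the earlier results on density and nonabelian
convexity that we know of need a projective embedding or a special
choice of $X$. O'Shea and Sjamaar \cite{OS} treated fixed sets of
antisymplectic involutions. Heinzner and Sch\"utzdeller \cite{HSch}
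proved convexity for semialgebraic subsets of $\mathbb P(V)$ with
irreducible Zariski closure, for the Fubini--Study form, and left the
case of a general compact K\"ahler manifold open. Windare \cite{Wi}
proved density in a compact connected $Z$ which has $\Uc$-semistable
points. He also proved density and convexity for Lagrangian
submanifolds on which the $\liek$-component of $\mu$ vanishes, when $G$
is a real form. For abelian groups see \cite{BG,BW1}. Parts (1) and (2)
of Theorem~\ref{main} are our main contribution. Part (3a) is close to
known results, see \cite{BW2} for manifolds, and (3b) settles a point
left open in \cite[\S 11]{HS}.

The proofs start from the diagonal embedding of $Z$ in $Z\times\bar Z$.
It makes every gradient map the restriction of a moment map to a real
form, which is the situation of \cite{OS} except that the complexified
group need not be closed. We then show that the infimum of the
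Kempf--Ness function over $G$, with a linear penalty added, extends to
a function on $Z\times\bar Z$ which is plurisubharmonic up to a
K\"ahler potential. This is a form of the minimum principle of Kiselman
\cite{Kis} and Loeb \cite{Lo}. When $\mup$ is proper we bound its
Lelong numbers at unstable points from below, and Siu's theorem
\cite{Siu} gives (1). Smooth submanifolds require, in addition, a
unique continuation argument.

\section{The Kempf--Ness function}\label{KN}

Our conventions are those of \cite[\S\S 3--5]{HS}. In particular,
$\omega=-dd^c\rho$ for a local potential $\rho$, where
$d^c\rho=d\rho\circ J$, and $\mu$ is smooth. For $\xi\in i\lieu$ we put
$\mu^\xi(z):=\mu(z)(-i\xi)$. On a $\Uc$-stable complex submanifold the
gradient of $\mu^\xi$ is the vector field $\xi_Z$ induced by $\xi$. For
$\xi\in\liep$ we have $\langle\mup,\xi\rangle=\mu^\xi$. In this section
the compatible subgroup $G$ need not be closed.

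The inner product makes $S:=U\backslash\Uc$ a Hadamard manifold, and
$S_\liep:=\{Ug;\ g\in G\}$ is a complete totally geodesic submanifold.
For $g\in G$ the geodesics of $S_\liep$ through $Ug$ are the curves
$t\mapsto U\exp(t\xi)g$ with $\xi\in\liep$. We use them to identify the
tangent space at $Ug$ with $\liep$. For $u\in U$ and $\xi\in i\lieu$
put $|u\exp\xi|:=\|\xi\|$. This is the distance from the base point of
$S$. It is convex, and its square is smooth with positive definite
Hessian. The gradient of $\frac12|\cdot|^2$ at $g=\exp\xi$ is $\xi$.

The \emph{Kempf--Ness function} is the smooth function
\[
\Psi\colon\Uc\times Z\to\R,\qquad
\Psi(u\exp\xi,z):=\int_0^1\mu^\xi(\exp(t\xi)\cdot z)\,dt .
\]
By \cite{Mu}, applied to the orbits of $\Uc$, it satisfies
\begin{equation}\label{cocycle}
\begin{gathered}
\Psi(gh,z)=\Psi(g,h\cdot z)+\Psi(h,z),\\
\frac{d}{dt}\Psi(\exp(t\xi)g,z)=\mu^\xi(\exp(t\xi)g\cdot z).
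\end{gathered}
\end{equation}
Thus $\Psi(\cdot,z)$ is a convex function on $S$, and the gradient of
its restriction to $S_\liep$ at $Ug$ is $\mup(g\cdot z)$.

\begin{lemma}\label{psh}
\begin{enumerate}
\item The function $g\mapsto|g|$ is plurisubharmonic on $\Uc$.
\item Let $F\colon N\to Z$ be a holomorphic map from a complex manifold
into the domain of a potential $\rho$. Then
$(g,n)\mapsto\Psi(g,F(n))+\rho(F(n))$ is plurisubharmonic on
$\Uc\times N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $U$ is connected and nontrivial. Let $\pi$
run through the nontrivial irreducible unitary representations of $U$,
with highest weights $\lambda_\pi$. The rays through weights are dense,
so $|g|=\sup_\pi\|\lambda_\pi\|\inv\log\|\pi(g)\|$. A continuous
supremum of plurisubharmonic functions is plurisubharmonic.

The function in (2) is smooth, so we may test its Levi form on a dense
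open set. The space $Z$ is the union of the $\Uc$-stable manifolds
$Z_{\mathrm{reg}}$, $(Z_{\mathrm{sing}})_{\mathrm{reg}}$, \dots, and on
a dense open subset of $N$ the map $F$ locally takes values in one of
these strata. Hence we may assume that $Z$ is smooth and $F$ is the
identity.

Let $a(g,z):=g\cdot z$ and $\tau:=a^*\omega+dd^c\Psi$. For
$\eta\in\lieu$ let $\tilde\eta$ be the vector field on $\Uc\times Z$
given by left multiplication on the first factor. By \eqref{cocycle},
$d^c\Psi(\tilde\eta)=\mu^{i\eta}\circ a$. Since $\Psi$ is left
$U$-invariant, Cartan's formula gives $\imath_{\tilde\eta}\tau=0$. As
$\tau$ has type $(1,1)$, also $\imath_{J\tilde\eta}\tau=0$. Moreover,
$\tau$ is closed and restricts to $\omega$ on $\{u\}\times Z$ for every
$u\in U$. So $\tau$ is the pullback of $\omega$ under the projection to
$Z$, and $-dd^c(\Psi+\rho)=a^*\omega\ge0$.
\end{proof}

For $z\in Z$ and $c\ge0$ we define
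\[
m(z):=\inf_{g\in G}\|\mup(g\cdot z)\|,\qquad
\varphi_c(z):=\inf_{g\in G}\bigl(\Psi(g,z)+c|g|\bigr).
\]
Let $g_t\in G$ solve $\dot g_tg_t\inv=-\mup(g_t\cdot z)$ with $g_0=e$.
We call $t\mapsto g_t\cdot z$, $t\geq0$, the \emph{descent curve} of
$z$, and we put $\ell(t):=\int_0^t\|\mup(g_s\cdot z)\|\,ds$. The next
lemma is a standard fact about convex functions; compare
\cite{KLM,HiSa}.

\begin{lemma}\label{descent}
\begin{enumerate}
\item The curve $g_t$ exists for all $t\ge0$, and $\|\mup(g_t\cdot z)\|$
decreases to $m(z)$.
\item We have $|g_t|\le\ell(t)$ and $\Psi(g_t,z)\le-m(z)\ell(t)$.
\item We have $\varphi_c(z)=-\infty$ if $c<m(z)$, and
$\varphi_c(z)>-\infty$ if $c>m(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $s(t)=Ug_t$ is a flow line of $-\grad f$, where $f$ is the
convex function $\Psi(\cdot,z)$ on $S_\liep$. By convexity its speed
does not increase. So it exists for all $t\geq0$, and its speed has a
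limit $r_\infty\ge m(z)$. Let $s'$ be any other flow line, let $r$ be
its initial speed, and let $D:=\dist(s(0),s'(0))$. The flow does not
increase distances, so
\[
-r_\infty^2t\ \ge\ f(s(t))\ \ge\ f(s'(t))-rD\ \ge\ f(s'(0))-r^2t-rD .
\]
Hence $r_\infty\le r$, and (1) follows. The number $\ell(t)$ is the
length of $s|[0,t]$, and $f(s(t))=-\int_0^t\|\dot s\|^2$. This gives
(2), and (2) gives the first half of (3). If $\|\mup(h\cdot z)\|<c$ for
some $h\in G$, then convexity gives
$\Psi(g,z)\ge\Psi(h,z)-c(|g|+|h|)$ for all $g\in G$. This is the second
half.
\end{proof}

\section{Doubling}

Let $\theta$ be the Cartan involution of $\Uc$. Put $\hat U:=U\times U$
and $\hat Z:=Z\times\bar Z$. The formula
\[
(g_1,g_2)\cdot(z,w):=(g_1\cdot z,\ \theta(g_2)\cdot w)
\]
defines a holomorphic action of $\hat U^\C$ on $\hat Z$. We give
$\hat Z$ the K\"ahler structure with local potentials
$\frac12(\rho_1(z)+\rho_2(w))$, where the $\rho_k$ are potentials of
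$\omega$. We give $i\hat\lieu$ one half of the product inner product.
The K\"ahler form of $\bar Z$ is $-\omega$, so
\[
\hat\mu^{(\xi_1,\xi_2)}(z,w):=\tfrac12\bigl(\mu^{\xi_1}(z)-\mu^{\xi_2}(w)\bigr)
\]
defines a moment map. (As in Lemma~\ref{psh}, the defining identity
need only be checked on strata.) Objects attached to $\hat Z$ carry a
hat.

Let $\delta(z):=(z,z)$ and $j(g):=(g,\theta(g))$. Then
$\delta(g\cdot z)=j(g)\cdot\delta(z)$. On Lie algebras,
$j(\eta)=(\eta,\eta)$ for $\eta\in\liek$ and $j(\xi)=(\xi,-\xi)$ for
$\xi\in\liep$. Put
\[
\lie l:=j(\liek)\oplus i\,j(\liep)\subset\hat\lieu,\qquad
\lieq:=i\lie l=j(\liep)\oplus i\,j(\liek).
\]
These sums are orthogonal, and $\lie l$ is a subalgebra of $\hat\lieu$.
Let $\hat K$ and $\hat G$ be the connected subgroups with Lie algebras
$\lie l$ and $\lie l\oplus\lieq$. The algebra $\lie l$ is the sum of
its center and of the Lie algebra of a compact semisimple subgroup.
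Hence $\hat G=\hat K\exp\lieq$ is a complex compatible subgroup of
$\hat U^\C$, not necessarily closed. It contains $j(G^0)$, where $G^0$
is the identity component of $G$. Its gradient map is $\hat\mu_\lieq$.

\begin{lemma}\label{double}
For $z\in Z$ and $g\in G$ we have
\[
\hat\mu_\lieq(\delta(z))=j(\mup(z)),\qquad
\hat\Psi(j(g),\delta(z))=\Psi(g,z),\qquad |j(g)|=|g|.
\]
\end{lemma}

\begin{proof}
The map $j$ is isometric on $\liep$. For $\xi\in\liep$ and
$\eta\in\liek$ we have $\hat\mu^{j(\xi)}\circ\delta=\mu^\xi$ and
$\hat\mu^{ij(\eta)}\circ\delta=0$. The three formulas follow.
\end{proof}

\section{Semistable points}

We need the following result of Heinzner, Huckleberry and Loose
\cite{HL,HH}, in the form given in \cite[Theorems 10.1 and 10.3]{HS}.

\begin{theorem}\label{HHL}
Let $L$ be a compact Lie group. Let $y_0$ be a zero of a moment map
$\nu$ on a holomorphic $L^\C$-space with an $L$-invariant K\"ahler
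structure. Then $y_0$ has an $L^\C$-stable open neighborhood $W$ with
the following properties.
\begin{enumerate}
\item The closure in $W$ of every $L^\C$-orbit meets $\nu\inv(0)$, and
the analytic Hilbert quotient $\pi\colon W\to W/\!\!/L^\C$ exists.
\item There is a smooth $L$-invariant function $\rho$ on $W$, bounded
below, such that $\pi\times\rho$ is proper and $\nu^\xi=d\rho(\xi_W)$
for all $\xi\in i\operatorname{Lie}(L)$.
\end{enumerate}
\end{theorem}

A $K$-stable set $V\subset Z$ is \emph{adapted}
\cite[Definition 11.4]{HS} if it has the following property. For
$z\in Z$ and $\xi\in\liep$, the function $\mu^\xi(\exp(t\xi)\cdot z)$
is negative at each finite left end point, and positive at each finite
right end point, of the components of
$\{t;\ \exp(t\xi)\cdot z\in V\}$.

\begin{theorem}\label{local}
\begin{enumerate}
\item A point $z$ lies in $Z'$ if and only if $\Psi(\cdot,z)$ is bounded
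below on $G$ and, for every $r\in\R$, the set
$\{g\cdot z;\ g\in G,\ \Psi(g,z)\le r\}$ is relatively compact in $Z$.
\item The set $Z'$ is open \textup{(Heinzner--St\"otzel)}.
\item Parts (3a) and (3b) of Theorem~\ref{main} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $z$ has the two properties in (1). By Lemma~\ref{descent},
$m(z)=0$ and the descent curve of $z$ is relatively compact. Its
cluster points lie in $\m$, so $z\in Z'$.

Now assume that $G$ is connected and let $z_0\in\m$. Let $L$ be the
closure of $\hat K$ in $\hat U$. It is the product of a central torus
and a compact semisimple subgroup of $\hat K$, so $\lie l$ contains the
commutator algebra of $\operatorname{Lie}(L)$. By Lemma~\ref{double},
$\hat\mu(\delta(z_0))$ vanishes on $\lie l$. Its restriction to
$\operatorname{Lie}(L)$ is therefore fixed by $L$, and
\[
\nu:=\bigl(\hat\mu-\hat\mu(\delta(z_0))\bigr)\big|\operatorname{Lie}(L)
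\]
is a moment map for $L$ which vanishes at $\delta(z_0)$. The group
$j(G)$ is closed and compatible in $L^\C$, and
$\nu^{j(\xi)}\circ\delta=\mu^\xi$ for $\xi\in\liep$.

Take $W$, $\pi$ and $\rho$ from Theorem~\ref{HHL} and put
$\Omega:=\delta\inv(W)$. This is a $G$-stable open neighborhood of
$z_0$, and $\delta$ embeds it as a closed subset of $W$. For
$z\in\Omega$ and $g\in G$ we have
\[
\Psi(g,z)=\rho(\delta(g\cdot z))-\rho(\delta(z)).
\]
Since $\pi$ is constant on $\delta(G\cdot z)$, every point of $\Omega$
has the two properties in (1). Each point of $Z'$ lies in such a set
$\Omega$. This proves (1) and (2).

The space $W$ satisfies the hypothesis of \cite[Theorem 1.1(4)]{HS} for
the group $L^\C$. So (3a) and (3b) hold for the action of $j(G)$ on
$W$, by \cite[Theorem 1.1(4b) and Theorem 13.7]{HS}. Preimages under
$\delta$ of adapted subsets of $W$ are adapted, which gives (3b) for
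$Z$. In (3a) the set $Y$ contains some $z_0\in\m$. Then $z\in\Omega$,
and we apply the result for $W$ to $\delta(z)$ and
$\delta(Y\cap\Omega)$.

In general, $\overline{G\cdot z}$ is a finite union of $K$-translates
of $\overline{G^0\cdot z}$. Thus $G$ and $G^0$ have the same semistable
points, and (1) and (2) follow. For (3a) replace $Y$ by
$Y\cap\overline{G^0\cdot z}$. For (3b) take finite unions of
$K$-translates, which are adapted by \cite[Lemma 11.8]{HS}.
\end{proof}

\section{The minimum principle}

Let $\hat\varphi_c$ be the function of Section~\ref{KN} for the action
of $\hat G$ on $\hat Z$. We show that it is plurisubharmonic up to a
potential and that it extends $\varphi_c$. Both proofs use the same
regularization. For $\eps>0$ put
\[
\chi_\eps(g):=c\sqrt{|g|^2+\eps}+\eps|g|^2 .
\]
This function is smooth, and it is plurisubharmonic on $\Uc$ by
Lemma~\ref{psh}(1). On $S_\liep$ the function $\Psi(\cdot,z)+\chi_\eps$
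is an exhaustion with positive definite Hessian. So it has exactly one
critical point, where it takes its minimum $v_\eps(z)$. As $\eps$
decreases to $0$, the functions $v_\eps$ decrease to $\varphi_c$.

\begin{proposition}\label{minimum}
Let $G$ be a complex compatible subgroup, not necessarily closed, and
let $c\ge0$. Let $F\colon N\to Z$ and $\rho$ be as in Lemma~\ref{psh},
with $N$ connected. Then $(\varphi_c+\rho)\circ F$ is plurisubharmonic
or identically $-\infty$.
\end{proposition}

\begin{proof}
It is enough to show that $v:=(v_\eps+\rho)\circ F$ is
plurisubharmonic. By Lemma~\ref{psh},
\[
\phi(g,n):=\Psi(g,F(n))+\rho(F(n))+\chi_\eps(g)
\]
is plurisubharmonic on $\Uc\times N$. Let $s(n)\in S_\liep$ be the
point where $\phi(\cdot,n)|S_\liep$ is minimal. By the implicit
function theorem, $s$ and $v$ are smooth.

Choose coordinates in $\C^k$ centered at a given point of $N$, and
write $s(0)=Ug_0$ with $g_0\in G$. The differential of $s$ at $0$ is a
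real linear map $\sigma\colon\C^k\to\liep$. Since $i\liep=\liek$, the
formula $\Lambda(n):=\sigma(n)-i\sigma(in)$ defines a complex linear
map $\C^k\to\lieg$ whose $\liep$-component is $\sigma$. So the points
$U\exp(\Lambda(n))g_0$ and $s(n)$ of $S_\liep$ are at distance
$O(\|n\|^2)$. Since $s(n)$ is a critical point,
\[
\phi(\exp(\Lambda(n))g_0,n)=v(n)+O(\|n\|^4).
\]
The left side is plurisubharmonic in $n$. Hence the Levi form of $v$ at
$0$ is nonnegative.
\end{proof}

\begin{proposition}\label{extension}
For every $G$ and every $c\ge0$ we have
$\hat\varphi_c\circ\delta=\varphi_c$.
\end{proposition}

\begin{proof}
Let $U\exp\xi$, $\xi\in\liep$, be the critical point of
$\Psi(\cdot,z)+\chi_\eps$ on $S_\liep$. This means that
\[
\mup(\exp\xi\cdot z)+\bigl(c(\|\xi\|^2+\eps)^{-1/2}+2\eps\bigr)\xi=0 .
\]
Apply $j$. By Lemma~\ref{double}, the result says that
$\hat U\exp j(\xi)$ is a critical point of
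$\hat\Psi(\cdot,\delta(z))+\hat\chi_\eps$ on $\hat S_\lieq$. It is
therefore the minimum, and $\hat v_\eps(\delta(z))=v_\eps(z)$. Now let
$\eps\to0$.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $N$ be a connected real analytic manifold, let $f\colon N\to Z$ be
real analytic and let $c\ge0$. Then $\{n\in N;\ \varphi_c(f(n))=-\infty\}$
is either all of $N$ or a set of measure zero.
\end{corollary}

\begin{proof}
Since $N$ is connected, it suffices to prove the alternative on a small
cube about $0\in\R^k$. In a local embedding of $Z$, the map $f$ extends
holomorphically to a polydisc about $0\in\C^k$. The extension
$\tilde f$ takes values in $Z$, by the identity theorem. The map
$F(w):=(\tilde f(w),\tilde f(\bar w))$ is holomorphic with values in
$\hat Z$, and $F=\delta\circ f$ on $\R^k$. By the two propositions,
$\varphi_c\circ f$ is, up to a smooth summand, the restriction to
$\R^k$ of a function which is plurisubharmonic or identically
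$-\infty$. Finally, a pluripolar set meets $\R^k$ in a set of measure
zero. This follows by induction, using Fubini's theorem, from the fact
that polar subsets of $\R\subset\C$ have length zero.
\end{proof}

\section{Unstable points}

To estimate Lelong numbers we need a substitute for a Riemannian
distance on a singular space.

\begin{lemma}\label{lipschitz}
Let $C$ be a compact subset of a complex space $Y$. There is a smooth
map $\iota\colon Y\to\R^p$ such that
$\sigma(y,y'):=\|\iota(y)-\iota(y')\|$ has the following property. For
every smooth function $h$ on $G\times Y$ and every compact
$\Gamma\subset G$ there is a constant $A$ with
\[
|h(b,y)-h(b,y')|\le A\,\sigma(y,y')
\]
whenever $b\in\Gamma$, $y\in C$, $y'\in Y$ and $\sigma(y,y')\le\frac12$.
\end{lemma}

\begin{proof}
Choose finitely many local embeddings $\iota_k\colon V_k\to\C^{p_k}$ of
open subsets of $Y$. Choose smooth functions
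$\kappa_k\colon Y\to[0,1]$ with compact support in $V_k$ such that the
sets $\{\kappa_k=1\}$ cover $C$. Let $\iota$ have the components
$\kappa_k$ and $\kappa_k\iota_k$. If $\kappa_k(y)=1$ and
$\sigma(y,y')\le\frac12$, then $y'\in\operatorname{supp}\kappa_k$ and
\[
\|\iota_k(y)-\iota_k(y')\|\le(1+\|\iota_k(y')\|)\,\sigma(y,y').
\]
On the compact set $\Gamma\times\operatorname{supp}\kappa_k$ the
function $h$ is Lipschitz in the coordinates $\iota_k$.
\end{proof}

\begin{theorem}\label{analytic}
Let $R\subset Z$, and suppose that one compact set $C\subset Z$
contains the descent curves of all points of $R$.
\begin{enumerate}
\item For every $c>0$ there is a closed complex analytic subset $E$ of
$\hat Z$ such that $\{z\in R;\ m(z)\ge c\}=R\cap\delta\inv(E)$. If $G$
is complex, this set is the intersection of $R$ with a closed complex
analytic subset of $Z$.
\item There is a $c>0$ such that
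$R\setminus Z'=\{z\in R;\ m(z)\ge c\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $Z'$ is open, $\|\mup\|$ has a positive lower bound $c$ on the
compact set $C\setminus Z'$. The descent curve of a point
$z\in R\setminus Z'$ stays in this set, so $m(z)\ge c$ by
Lemma~\ref{descent}(1). As $m=0$ on $Z'$, we have (2).

For (1), extend the inner product on $\liep$ to a right invariant
metric on $G^0$, and let $\Gamma$ be the closed unit ball about $e$.
Apply Lemma~\ref{lipschitz} to $\delta(C)\subset\hat Z$. We get a
constant $A\ge2$ such that
\begin{equation}\label{step}
\begin{aligned}
\sigma(j(b)\cdot y,\,j(b)\cdot y')&\le A\,\sigma(y,y'),\\
|\hat\Psi(j(b),y)-\hat\Psi(j(b),y')|&\le A\,\sigma(y,y')
\end{aligned}
\end{equation}
for $b\in\Gamma$, $y\in\delta(C)$ and $\sigma(y,y')\le\frac12$.

Let $z\in R$ with $m(z)\ge c$. Then $\ell(t)\to\infty$ along its
descent curve. Define $h_k:=g_{t_k}$ by $\ell(t_k)=k$. By
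Lemma~\ref{descent}(2),
\[
b_k:=h_{k+1}h_k\inv\in\Gamma,\qquad |h_k|\le k,\qquad
\Psi(h_k,z)\le-ck .
\]
Let $y\in\hat Z$ satisfy $\sigma(\delta(z),y)\le\frac12A^{-k}$. The
points $h_l\cdot z$ lie in $C$, so \eqref{step} gives by induction
\[
\sigma(\delta(h_l\cdot z),\,j(h_l)\cdot y)\le\tfrac12A^{l-k},
\qquad 0\le l\le k .
\]
By \eqref{cocycle},
$\hat\Psi(j(h_k),y)=\sum_{l<k}\hat\Psi(j(b_l),j(h_l)\cdot y)$, and the
same formula holds for $\delta(z)$. Hence
\[
|\hat\Psi(j(h_k),y)-\Psi(h_k,z)|\le\sum_{l=0}^{k-1}\tfrac12A^{l+1-k}\le1 .
\]
For $0<c'<c$ we conclude that
\begin{equation}\label{pole}
\hat\varphi_{c'}(y)\le1-(c-c')k\quad\text{whenever}\quad
\sigma(\delta(z),y)\le\tfrac12A^{-k}.
\end{equation}

Let $F\colon N\to\hat Z$ be a resolution of singularities \cite{BM}. We
only use that $N$ is smooth and that $F$ is holomorphic, proper and
surjective. Let $N_{c'}$ be the set of points $n_0\in N$ near which, in
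local coordinates,
\[
\hat\varphi_{c'}(F(n))\le\frac{c-c'}{\log A}\,\log\|n-n_0\|+O(1).
\]
By Proposition~\ref{minimum}, $\hat\varphi_{c'}\circ F$ is locally the
sum of a smooth function and a function which is plurisubharmonic or
identically $-\infty$. The inequality says that the Lelong number of
the latter at $n_0$ is at least $(c-c')/\log A$. By Siu's theorem
\cite{Siu}, $N_{c'}$ is a closed analytic subset of $N$. By Remmert's
theorem so is $F(N_{c'})\subset\hat Z$. Therefore
\[
E:=\bigcap_{0<c'<c}F(N_{c'})
\]
is a closed analytic subset of $\hat Z$.

Let $z\in R$ with $m(z)\ge c$. Since $\iota\circ F$ is locally
Lipschitz, \eqref{pole} shows that $F\inv(\delta(z))\subset N_{c'}$ for
all $c'$. So $\delta(z)\in E$. Conversely, if $\delta(z)\in E$, then
$\varphi_{c'}(z)=-\infty$ for all $c'<c$ by
Proposition~\ref{extension}, and $m(z)\ge c$ by Lemma~\ref{descent}(3).

If $G$ is complex, the same proof applies with $Z$, $\varphi_{c'}$ and
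the identity maps in place of $\hat Z$, $\hat\varphi_{c'}$, $\delta$
and $j$.
\end{proof}

\begin{remark}\label{proper}
Let $X\subset Z$ be closed and $G$-stable, with $\mup|X$ proper. Since
$\|\mup\|$ does not increase along descent curves, the theorem applies
to every compact $R\subset X$.
\end{remark}

\section{Smooth submanifolds}

A smooth submanifold can meet an analytic set in a proper subset with
interior points. We show that this does not happen for an invariant
submanifold and the set of unstable points.

\begin{theorem}\label{smooth}
Let $Z$ be smooth and let $X$ be a compact connected $G$-stable
$\mathcal C^\infty$ submanifold. Then $X\cap Z'$ is empty or dense in
$X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{analytic}, $X\setminus Z'=X\cap\delta\inv(E)$ for a
closed analytic $E\subset\hat Z$. Replacing $E$ by
$\bigcap_{g\in G}j(g)\cdot E$, we may assume that $E$ is $j(G)$-stable.
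Fix complete Riemannian metrics on $X$ and $\hat Z$, and put
\[
r(x):=\min\{1,\dist(\delta(x),E)\},\qquad x\in X.
\]
Let $P$ be the set of $x\in X$ such that, for every $n$, we have
$r(x')=O(\dist(x',x)^n)$ as $x'\to x$ in $X$. By the \L ojasiewicz
inequality, $x\in P$ if and only if local holomorphic equations of $E$,
pulled back to $X$, vanish to infinite order at $x$. So $P$ is closed.
It is $G$-stable and disjoint from $Z'$, and it contains the interior
of $X\setminus Z'$ in $X$. Thus $X=P\cup\overline{X\cap Z'}$. Since $X$
is connected, it suffices to show that
\[
Y:=P\cap\overline{X\cap Z'}
\]
is empty.

We first show that $P$ has the following property.
\begin{itemize}
\item[$(*)$] Let $a\in G$, $w\in X$ and $y\in P$. If
$\dist(a^k\cdot w,y)\le Cq^k$ for all $k\geq0$, where $0<q<1$, then
$w\in P$.
\end{itemize}
By compactness of $X$ and invariance of $E$ there is an $A\ge1$ such
that
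\[
\dist(a\cdot x,a\cdot x')\le A\dist(x,x'),\qquad r(x)\le A\,r(a\cdot x)
\]
for all $x,x'\in X$. If $\dist(x,w)\le(q/A)^k$, then
$\dist(a^k\cdot x,y)\le(C+1)q^k$. Since $y\in P$, we get for every $n$
\[
r(x)\le A^kr(a^k\cdot x)\le C_n(Aq^n)^k ,
\]
with $C_n$ independent of $k$ and $x$. Given $p$, choose $n$ such that
$Aq^n\le(q/A)^p$. Then $r(x)=O(\dist(x,w)^p)$, which proves $(*)$.

Suppose that $Y\neq\emptyset$. Let $y\in Y$ be a point where $\|\mup\|$
takes its minimum on $Y$, and put $\gamma:=\mup(y)$. As $y\notin Z'$,
we have $\gamma\ne0$. The set $Y$ is $G$-stable, and the derivative of
$\frac12\|\mup\|^2$ at $y$ in the direction $\gamma_Z(y)$ is
$\|\gamma_Z(y)\|^2$. So $y$ is fixed by $a_t:=\exp(t\gamma)$.

Give $T:=T_yX$ the inner product induced by $\omega$. The restriction
of $\gamma_Z$ to $X$ is the gradient of $\mu^\gamma|X$. Hence $a_t$
acts on $T$ by $e^{tH}$, where the self-adjoint operator $H$ is the
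Hessian of $\mu^\gamma|X$ at $y$. The closure of $\exp(i\R\gamma)$ is a
compact torus which fixes $y$. It acts linearly in suitable holomorphic
coordinates with values in $T_yZ$, and $\gamma_Z$ is then linear too.
Composing these coordinates with the orthogonal projection $T_yZ\to T$,
we identify a neighborhood of $y$ in $X$ with a ball about $0$ in $T$.
In this chart $\gamma_Z$ is the linear vector field $H$.

The subspace $\lieg\cdot y$ of $T$ is $H$-stable. So its orthogonal
complement splits as $\Sigma=\Sigma_-\oplus\Sigma_0\oplus\Sigma_+$
according to the sign of the eigenvalues of $H$. The differential of
$\mup$ at $y$ vanishes on $\Sigma$, because $\Sigma$ is orthogonal to
$\liep\cdot y$. From
\[
\|\mup\|^2=\|\gamma\|^2+2(\mu^\gamma-\|\gamma\|^2)+\|\mup-\gamma\|^2
\]
we see that $\|\mup\|^2$ has negative definite Hessian on $\Sigma_-$.
Choose $\eps>0$ such that the ball of radius $2\eps$ lies in the chart,
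$\mu^\gamma\ge\frac12\|\gamma\|^2$ on this ball, and
\begin{equation}\label{lower}
\|\mup(w)\|<\|\gamma\|\quad\text{for } w\in\Sigma_-,\ \|w\|=\eps .
\end{equation}

The map $(g,x)\mapsto g\cdot x$, with $x\in\Sigma$ near $0$, is a
submersion to $X$ at $(e,0)$. Since $y\in\overline{X\cap Z'}$, there
are points $x_n=(x_n^-,x_n^0,x_n^+)\in\Sigma\cap Z'$ with
$\|x_n\|<\eps$ and $x_n\to0$. If $x_n^-=0$, then $a_{-t}\cdot x_n$
stays in the ball for all $t\ge0$, and
\[
\Psi(a_{-t},x_n)=-\int_0^t\mu^\gamma(a_{-s}\cdot x_n)\,ds
\le-\tfrac t2\|\gamma\|^2 .
\]
This contradicts Theorem~\ref{local}(1). So $x_n^-\ne0$, and there is a
$t_n>0$ with $\|e^{-t_nH}x_n^-\|=\eps$. The other two components do not
grow under $e^{-tH}$. Hence a subsequence of $a_{-t_n}\cdot x_n$
converges to a point $w\in\Sigma_-$ with $\|w\|=\eps$.

By construction $w\in\overline{X\cap Z'}$. The points $a_k\cdot w$
converge exponentially to $y$, so $w\in P$ by $(*)$. Thus $w\in Y$, and
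\eqref{lower} contradicts the choice of $y$.
\end{proof}

\section{Shifting}

Let $\lie n$ be the sum of the root spaces of $\liea$ in $\lieg$ for
the negative roots, and put $B:=\exp\liea\,\exp\lie n$. We have the
Iwasawa decomposition $G=KB=BK$. We write $g=k\exp(\alpha(g))n$ with
$k\in K$, $\alpha(g)\in\liea$ and $n\in\exp\lie n$.

For $\beta\in\liea_+$ let $O_\beta\subset i\lieu$ be the $U$-orbit of
the point $o_\beta:=-\beta$. It is a compact K\"ahler manifold with a
holomorphic $\Uc$-action whose moment map is given by the inclusion;
see \cite[\S 7]{HSt}. The isotropy algebra of $o_\beta$ is the sum of
the eigenspaces of $\operatorname{ad}\beta$ with eigenvalues $\le0$. So
$B$ fixes $o_\beta$, and $G\cdot o_\beta=K\cdot o_\beta$.

By \eqref{cocycle}, the Kempf--Ness function of $o_\beta$ restricts to
a homomorphism $B\to\R$. It vanishes on $\exp\lie n=[B,B]$ and equals
$-\langle\beta,\xi\rangle$ at $\exp\xi$ for $\xi\in\liea$. Hence the
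Kempf--Ness function of $(z,o_\beta)\in Z\times O_\beta$ is given on
$G$ by
\begin{equation}\label{affine}
\Psi_\beta(g,z)=\Psi(g,z)-\langle\beta,\alpha(g)\rangle .
\end{equation}
For $k\in K$ and $b\in B$, the value of the gradient map at
$kb\cdot(z,o_\beta)$ is $\Ad(k)(\mup(b\cdot z)-\beta)$. Put
\[
D(\beta):=\{z\in Z;\ (z,o_\beta)\text{ is semistable in }Z\times O_\beta\}.
\]

\begin{lemma}\label{shift}
The set $D(\beta)$ is open and equals
$\{z\in Z;\ \beta\in\mup(\overline{B\cdot z})\}$. We have
$Z'(\beta)=K\cdot D(\beta)$.
\end{lemma}

\begin{proof}
Openness follows from Theorem~\ref{local}(2). The description of
$D(\beta)$ follows from the formula for the gradient map and
compactness of $K$. It shows that $K\cdot D(\beta)\subset Z'(\beta)$.
If $z\in Z'(\beta)$, then $\overline{G\cdot z}$ meets the open set
$D(\beta)$, and so does $G\cdot z=BK\cdot z$. As $D(\beta)$ is
$B$-stable, $z\in K\cdot D(\beta)$.
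\end{proof}

\begin{theorem}\label{all levels}
Part (1) of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
The set $Z'(\beta)$ depends only on the $K$-orbit of $\beta$, so let
$\beta\in\liea_+$. The set $X\times K\cdot o_\beta$ is closed and
$G$-stable, and its gradient map is proper. By Theorem~\ref{analytic}
and Remark~\ref{proper}, the unstable points of
$R\times K\cdot o_\beta$ are cut out by a closed analytic subset $E'$
of the double of $Z\times O_\beta$. By Lemma~\ref{shift},
$z\notin Z'(\beta)$ if and only if $(z,o)$ is unstable for all
$o\in K\cdot o_\beta$. So we can take
\[
E:=\bigcap_{o\in K\cdot o_\beta}\{(z,w)\in\hat Z;\ ((z,o),(w,o))\in E'\}.
\]
If $G$ is complex, argue in the same way without doubling.
\end{proof}

\section{Convexity and density}

Convexity comes from interpolating between Kempf--Ness functions. This
idea is used in \cite{HH,HSt} for tori and in \cite{PR} for Borel
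subgroups. In the next lemma only one end point is required to be
semistable, and this is why properness will not be needed.

\begin{lemma}\label{segment}
Let $\beta_0,\beta_1\in\liea_+$ and $z\in D(\beta_0)$. Suppose that
$\Psi_{\beta_1}(\cdot,z)$ is bounded below on $G$. Then $z\in D(\beta)$
for $\beta=(1-t)\beta_0+t\beta_1$, $0\le t<1$.
\end{lemma}

\begin{proof}
By \eqref{affine}, $\Psi_\beta=(1-t)\Psi_{\beta_0}+t\Psi_{\beta_1}$.
So $\Psi_\beta(\cdot,z)$ is bounded below, and each of its sublevel
sets lies in a sublevel set of $\Psi_{\beta_0}(\cdot,z)$. The flag
manifolds are compact. Thus the criterion of Theorem~\ref{local}(1),
which holds for $(z,o_{\beta_0})$, holds for $(z,o_\beta)$.
\end{proof}

\begin{lemma}\label{generic}
Let $X\subset Z$ and $\beta\in\Delta(X)$.
\begin{enumerate}
\item Let $X=\overline{f(N)}$, where $N$ is a connected real analytic
manifold and $f$ is real analytic. Then $\Psi_\beta(\cdot,f(n))$ is
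bounded below on $G$ for almost every $n\in N$.
\item Let $Z$ and $X$ be as in Theorem~\ref{smooth}. Then
$X\cap D(\beta)$ is dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the open set $D(\beta)$ meets $X$, hence it meets $f(N)$.
By Theorem~\ref{local}(1), $\Psi_\beta(\cdot,f(n))$ is bounded below
for some $n$. Apply Corollary~\ref{dichotomy} with $c=0$ to the map
$n\mapsto(f(n),o_\beta)$.

In case (2) apply Theorem~\ref{smooth} to the action of $G^0$ on
$X\times K^0\cdot o_\beta$. Its semistable points are dense. The map
$(k,x)\mapsto(k\cdot x,k\cdot o_\beta)$ from $K^0\times X$ onto this
manifold is open, and the preimage of the semistable set is
$K^0\times(X\cap D(\beta))$.
\end{proof}

\begin{theorem}\label{convexity}
The set $\Delta(X)$ is convex in each of the following cases.
\begin{enumerate}
\item The set $X$ is irreducible and $B$-stable.
\item The space $Z$ is smooth and $X$ is a compact connected $G$-stable
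$\mathcal C^\infty$ submanifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta_0,\beta_1\in\Delta(X)$. The set $X\cap D(\beta_0)$ is open
in $X$ and nonempty. By Lemma~\ref{generic} and
Theorem~\ref{local}(1), it contains a point $z$ for which
$\Psi_{\beta_1}(\cdot,z)$ is bounded below. By Lemmas~\ref{segment} and
\ref{shift}, every $\beta\in[\beta_0,\beta_1)$ lies in
$\mup(\overline{B\cdot z})\subset\mup(X)$.
\end{proof}

\begin{theorem}\label{density}
Part (2b) of Theorem~\ref{main} holds. Moreover, if $X=\overline{f(N)}$
is irreducible and $G$-stable, then for almost every $n\in N$ the set
$\Delta(\overline{G\cdot f(n)})$ contains the relative interior of
$\Delta(X)$.
\end{theorem}

\begin{proof}
For smooth compact $X$ use Lemma~\ref{generic}(2) and the inclusion
$D(\beta)\subset Z'(\beta)$. So let $X=\overline{f(N)}$ be irreducible.
Suppose that $\mup|X$ is proper and $\beta\in\Delta(X)$. By
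Theorem~\ref{all levels}, $N\setminus f\inv(Z'(\beta))$ is a real
analytic subset of $N$. It is not all of $N$, because the open set
$Z'(\beta)$ meets $X$. So it is nowhere dense, and $X\cap Z'(\beta)$ is
dense in $X$.

It remains to prove the last assertion, which implies density at
interior levels. Let $\{\beta_k\}$ be a countable dense subset of
$\Delta(X)$. By Lemma~\ref{generic}(1), for almost every $n$ the point
$z=f(n)$ is such that all $\Psi_{\beta_k}(\cdot,z)$ are bounded below.
By Lemma~\ref{descent}(3), each $\beta_k$ then lies in the closure of
$\mup(B\cdot z)$.

Put $X_0:=\overline{G^0\cdot z}$. The map $\liep\to\liea_+$ which sends
a point to the representative of its $K^0$-orbit is continuous, and it
maps $\mup(X_0)$ onto $\Delta(X_0)$. Hence each $\beta_k$ lies in
$\overline{\Delta(X_0)}$. So $\Delta(X_0)$ and $\Delta(X)$ have the
same closure. Both sets are convex by Theorem~\ref{convexity}, and
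therefore they have the same relative interior.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{compact}]
Part (1) follows from Theorems~\ref{all levels} and \ref{density} with
$R=X=Z$. If $Z$ is projective, then $E$ is algebraic by Chow's theorem.
For (2) we use the first theorem of \cite{HSch}. It states that
$\mup(X)\cap\liea$ is a finite union of convex polytopes whenever $X$
is a closed $G$-stable subset of a compact K\"ahler manifold. So
$\Delta(X)$ is such a union, and it is convex by
Theorem~\ref{convexity}.
\end{proof}

\begin{remark}
Let $X$ be as in Theorem~\ref{smooth}, and let $\beta$ be the point of
$\Delta(X)$ closest to $0$. Then $X\cap Z'(\beta)$ is the minimal
stratum in the stratification of Heinzner, Schwarz and St\"otzel
\cite{HSS}. By Theorem~\ref{density} it is dense. So this
stratification always has exactly one open stratum.
\end{remark}

\begin{remark}
Let $X$ be compact and $G$-stable. Suppose that $X$ is not the union of
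two proper subsets of the form $X\cap\delta\inv(E)$ with
$E\subset\hat Z$ closed and analytic. The proof of
Theorem~\ref{all levels} shows that $X\setminus D(\beta)$ has this
form. Hence $D(\beta_0)$ and $D(\beta_1)$ meet in $X$ for all
$\beta_0,\beta_1\in\Delta(X)$, and $\Delta(X)$ is convex by
Lemma~\ref{segment}. For $Z=\mathbb P(V)$ this recovers the convexity
theorem of \cite{HSch}.
\end{remark}

\section{Examples}\label{examples}

In these examples $U=S^1$, and we identify $\liep=\liea_+$ with $\R$.

\begin{example}
An example of this kind is given in \cite{Gr}. Let $G=\C^*$ act on the
second coordinate of
\[
Z:=\C^2\setminus\{(x,0);\ \operatorname{Re}x\le0\},
\]
with $\mup(x,y)=|y|^2$. Then $\Delta(Z)=[0,\infty)$ and
$Z'=\{\operatorname{Re}x>0\}$. So density can fail at a boundary point
of $\Delta(Z)$ if $\mup$ is not proper.
\end{example}

\begin{example}
Let $\Pi\subset\C$ be a polar Cantor set. By Evans' theorem there is a
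subharmonic function $\psi$ on $\C$ which is harmonic off $\Pi$ and
equals $-\infty$ on $\Pi$. Let $M(a,b)$ be a regularized maximum, that
is, a smooth convex function, nondecreasing in each variable, which
equals $\max(a,b)$ for $|a-b|\ge1$. Let $G=\C^*$ act on the first
factor of $Z:=\C^*\times\C$. With $s=\log|t|$, put
\[
\rho(t,w):=M(2s,\psi(w))-s+|t|^2+|w|^2 .
\]
Near $\C^*\times\Pi$ the first term equals $2s$. So $\rho$ is smooth
and strictly plurisubharmonic, and $\mup=\partial\rho/\partial s$. All
orbits are closed. The image of $\C^*\times\{w\}$ under $\mup$ is
$(-1,\infty)$ if $w\notin\Pi$, and it is $(1,\infty)$ if $w\in\Pi$.
Thus $0$ is an interior point of $\Delta(Z)$, but
$Z\setminus Z'=\C^*\times\Pi$ is not analytic.
\end{example}

\begin{example}
Let $k\ge1$, and choose integers $M_2>M_1\ge k+2$. Let $V=\C^8$ have an
orthonormal basis of weight vectors $e_a$, $e_a'$, $f_b'$, $f_b$, for
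$a,b\in\{1,2\}$, of weights $0$, $1$, $M_b-1$, $M_b$ respectively. Let
$G=\R_{>0}\subset\C^*$ act on $Z=\mathbb P(V)$, with $\mup$ the
weighted average of the weights. Let $X$ be the union of the closures
of the four $G$-orbits through the points
\[
[\,e_a+(-1)^be_a'+(-1)^af_b'+f_b\,].
\]
Near $[e_a]$ the set $X$ is a graph over the real $e_a'$-axis, and near
$[f_b]$ it is a graph over the real $f_b'$-axis. These graphs are given
by one-sided powers with exponents at least $k+1$. So $X$ is a compact
connected $G$-stable curve of class $\mathcal C^k$, and
$\Delta(X)=[0,M_2]$. For $M_1<\beta<M_2$ the set $Z'(\beta)$ misses the
two orbits which end at $[f_1]$. Hence $\mathcal C^\infty$ cannot be
replaced by $\mathcal C^k$ in Theorem~\ref{main}(2b).
\end{example}

\end{document}
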